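\documentclass[11pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{pf}{\par\noindent\emph{Proof: }}{\hfill$\blacksquare$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\NEXP}{\mathsf{NEXP}}

\begin{document}

\title{A Deterministic Approach to the Complexity of\\ Decentralized LQG Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how hard it is to compute the optimal cost of a decentralized linear-quadratic-Gaussian (LQG) problem when the controllers may be arbitrary nonlinear functions. Earlier hardness results concern discrete variants of the problem or linear controllers. Following Avestimehr, Diggavi and Tse, we pass to a deterministic model in which a receiver sees exactly the signal levels above the noise. We show that feasibility in this model is $\NEXP$-hard. We then show that a Gaussian problem can reproduce the model without the usual loss of a constant number of bits. As a result, for two-stage problems of description length $N$, it is $\NEXP$-hard to approximate the optimal cost within a factor $2^{N^\kappa}$, where $\kappa>0$ is a constant. This rules out polynomial-time approximation without any unproved assumption. With bounded actuators the approximation problem is $\NEXP$-complete.
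\end{abstract}

\section{Introduction}

An action in a decentralized control system plays two roles that it does not play in a centralized one:
\begin{itemize}
\item it is a \emph{message}, since a controller that observes its effect can learn what the acting controller knew;
\item it is \emph{noise}, since it masks weaker signals from a controller that does not know its cause.
\end{itemize}

The basic model for these effects is the LQG team, which has linear dynamics, Gaussian disturbances, a convex quadratic cost, and several controllers with different observations. If every controller knows all that is known to those who influence it, linear policies are optimal and are found by linear algebra \cite{Radner,HoChu}. Witsenhausen showed in 1968 that otherwise linear policies need not be optimal \cite{W68}.

Since then the general problem has been regarded as intractable. The proofs offered for this belief, however, either replace the Gaussian variables by discrete ones or restrict the controllers to be linear. For the LQG problem itself we know of no lower bound, not even NP-hardness. The obstacle is that an instance consists only of matrices, so it has no evident place to store a combinatorial constraint. There has also been evidence in the other direction, since several small problems have simple policies within a constant factor of optimal \cite{GPS,PS}.

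We show that the general problem is intractable, even to approximate within an exponential factor (Theorem~\ref{thm:main}). Our starting point is the deterministic model of wireless networks due to Avestimehr, Diggavi and Tse \cite{ADT}. It treats a Gaussian signal as a stack of digits, of which those above the noise level are received perfectly. The instances we build lie in the regime for which that model was designed:
\begin{itemize}
\item the observation noise is small compared with the signals;
\item the coefficients, written in binary, span an exponentially large range.
\end{itemize}

We first derive a deterministic model of a team from three examples. We then prove that the model is $\NEXP$-hard, and finally carry this over to Gaussian teams. The last step needs a new device. A deterministic model ordinarily matches its Gaussian counterpart to within a bit or two, and one spare bit would destroy the reduction. We remove this slack by making the residual of one controller serve as the noise for the next.

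\section{A Deterministic Model for LQG Teams}

The following three examples motivate the model. They are informal, and the corresponding proofs are in Section~\ref{sec:gauss}.

\subsection{Decoding Above the Noise Level}

Suppose a controller observes signals $v_1,\dots,v_r$ in weak Gaussian noise, chooses $a$, and pays $W^2(a-v)^2$ with $W$ very large. If the observed signals are integers, rounding removes the noise. If two likely situations give nearly the same observations but different values of $v$, the cost is large. So we may discard the noise and simply require $v$ to be a function of $v_1,\dots,v_r$.

\subsection{Binary Expansion of a Source}

Suppose $m$ controllers observe a Gaussian variable $X$, and each is somehow limited to two actions. A weighted sum of their actions must match $X$ to $m$ binary digits. They succeed by supplying one digit each. Each controller that stays constant loses a level and multiplies the least possible squared error by about four. So most of them must act as random bits.

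\subsection{Superposition and Alphabet Size}
\label{sec:ladderidea}

It remains to limit a signal $v$ to $K$ values. Let a controller that knows $v$ observe a Gaussian variable $x$ of large variance. It moves $x$ to the nearest point $u$ of a coset of $K\Z$, using one coset for each value of $v$. A receiver can recover both $u$ and $v$ through additive noise of width less than one. The residual $x-u$ has width $K$.

Now scale this residual by slightly less than $1/K$ and use it as the noise in a second such system, and continue in the same way. We call the result a \emph{ladder}. If $v$ has $K$ values, the noise stays at the same level on every rung. If $v$ has $K+1$ values, the noise must rise by a constant factor on each rung, and it ends exponentially large.

\subsection{The Deterministic Model for General Teams}

\begin{defn}
A \emph{deterministic team} consists of real signals $s=(s_1,s_2,\dots)$, of which the first $k\ge1$ are \emph{sources}, and two lists:
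\begin{itemize}
\item \emph{alphabet constraints} $(v,K)$ with $K\in\{2,3\}$;
\item \emph{decoding constraints} $(v\mid v_1,\dots,v_r)$.
\end{itemize}
Here $v$ and the $v_l$ are linear forms in $s$ with integer coefficients. Every signal has an alphabet constraint of its own, with $K=2$ for the sources. The team has \emph{size} $n$ if $n$ bounds the number of signals, the number of constraints, each $r$, and the $\ell_1$ norm of each form.
\end{defn}

\begin{defn}
A \emph{solution} is a finite set $\Omega$ of values of $s$, called configurations, with three properties.
\begin{itemize}
\item[(S)] The projection of $\Omega$ onto the sources is a product of $k$ two-element sets.
\item[(A)] For each $(v,K)$, the form $v$ takes at most $K$ values on $\Omega$.
\item[(D)] For each $(v\mid v_1,\dots,v_r)$, two configurations that agree on $v_1,\dots,v_r$ agree on $v$.
\end{itemize}
A solution is \emph{standard} if the sources range over $\{0,1\}^k$, each source vector occurs in exactly one configuration, and all signals lie in $\{0,1,2\}$.
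\end{defn}

These properties are preserved if we add a constant to any signal, or multiply all signals by one positive number.

\subsection{Related Works}

The closest earlier result is that of Papadimitriou and Tsitsiklis \cite{PT}. They proved NP-completeness of a discrete version of Witsenhausen's problem, in which the probability distributions are part of the input. Olshevsky showed that this version is hard to approximate \cite{Olsh}. Finite-state decentralized control is $\NEXP$-complete \cite{BGIZ}, and there the transition and reward tables are arbitrary. Blondel and Tsitsiklis proved NP-hardness of several design problems for linear controllers \cite{BT}. None of these results covers Gaussian teams with unrestricted policies.

Mitter and Sahai showed that quantization can beat linear policies by an unbounded factor \cite{MS}. The model of \cite{ADT} was brought into control by Grover, Park and Sahai, who used it to find approximately optimal policies \cite{Grover,GPS,PS}. We use it for lower bounds on complexity.

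Several ingredients come from elsewhere. One rung of our ladder is quantization index modulation \cite{CW}, and our entropy accounting resembles that of the data-rate theorem \cite{NE}. The link between decoding with side information and graph coloring is due to Witsenhausen \cite{W76}. Links with fixed alphabets have been used to encode logic in network coding \cite{LL,Li}.

\section{Deterministic Teams and Their Complexity}

A \emph{succinct graph} is a graph on $\{0,1\}^\ell$ whose adjacency relation is given by a Boolean circuit. Deciding whether a succinct graph is 3-colorable is $\NEXP$-complete \cite{PY}. To encode this problem we need to force signals to follow the gates of a circuit.

\begin{lemma}
\label{lem:gate}
Let $T$ and $g$ be real functions on a finite set, and let the range of $T$ be $\{0,1,2,3\}$. The following are equivalent.
\begin{enumerate}
\item Each of $g$ and $T-2g$ takes at most two values, and $T-g$ takes at most three.
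\item $g-\lfloor T/2\rfloor$ is constant.
\end{enumerate}
\end{lemma}
\begin{pf}
The second statement implies the first by inspection. Assume the first. Since $T=(T-2g)+2g$ takes four values, both summands take exactly two values, and each value of $T$ has a unique representation. The gaps between the two values of the summands must be $1$ and $2$, in some order. If $2g$ has gap $2$, we obtain the second statement. Otherwise $2g=(T\bmod2)$ up to a constant. Then $T-g$ takes the values $0,\frac12,2,\frac52$ up to a constant, which is excluded.
\end{pf}

The lemma needs the full range of $T$. Call a circuit of AND and NOT gates \emph{exposed} if each AND gate receives all four input patterns as the inputs of the circuit vary.

\begin{lemma}
\label{lem:exposed}
Any circuit of AND and NOT gates can be converted in polynomial time into an exposed circuit with additional inputs. The new circuit computes the original function when the additional inputs take certain nominal values.
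\end{lemma}
\begin{pf}
Replace each input $f$ of each AND gate by $(f\wedge\alpha)\vee\alpha'$. Here $\alpha,\alpha'$ are fresh inputs with nominal values $1,0$, and OR is written using AND and NOT.

We check by induction that the gates are exposed and the wires are nonconstant. Each of the two new gates combines a nonconstant wire with a fresh input, so it receives all four patterns. The two inputs of the original gate can be set at will through their fresh inputs, so it too receives all four patterns. The output of such a gate is nonconstant.
\end{pf}

\begin{theorem}
\label{thm:det}
From a succinct graph one can construct in polynomial time a deterministic team of polynomial size with the following properties. If the graph is 3-colorable, the team has a standard solution. Otherwise it has no solution.
\end{theorem}
\begin{pf}
\emph{The circuit.} Add one disjoint edge to the graph. Let $e$ range over ordered pairs of original vertices. If $e$ is a pair of distinct adjacent vertices, let $p(e,0)$ and $p(e,1)$ be these vertices. Otherwise let them be the ends of the added edge. The map $(e,b)\mapsto p(e,b)$ has a small circuit with at least one AND gate. Apply Lemma~\ref{lem:exposed} to it, and write $p$ for the new output wires.

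Add a chain of AND gates computing the flag $\mu$ which says that all additional inputs are nominal. Add one more gate computing $b\wedge\neg\mu$. Each of these gates combines nonconstant functions of disjoint sets of inputs, so the whole circuit is exposed.

\emph{The team.} There is one source for each input of the circuit, and a further \emph{reference} source $o$. There is one signal for each AND gate, and a \emph{color} signal $\chi$. A NOT gate is represented by a change of sign, so every wire is represented by a signal or its negative. The constraints are:
\begin{enumerate}
\item $(s_j,2)$ for every source, and $(s_j+o,3)$ for every source other than $o$;
\item $(g,2)$, $(T-2g,2)$ and $(T-g,3)$ for every AND gate, where $g$ is its signal and $T$ is the sum of $o$ and its two input wires;
\item $(\chi,3)$ and $(\chi\mid o,\,p,\,\mu,\,b\wedge\neg\mu)$;
\item $(b\mid\chi,\text{ all sources other than }b)$.
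\end{enumerate}

For a wire computing $f(x)$, define its \emph{signed version} $\tilde f(o,x)$ to be $f(x)$ if $o=0$ and $1-f(\bar x)$ if $o=1$. Here $\bar x$ is the complement of $x$. An input is its own signed version, and the signed version of $\neg f$ is $1-\tilde f$.

Consider an AND gate with inputs $f,f'$. The sum $\tilde f+\tilde f'+o$ equals $f(x)+f'(x)$ if $o=0$ and $3-f(\bar x)-f'(\bar x)$ if $o=1$. Since the gate is exposed, this sum has range $\{0,1,2,3\}$. Half of it, rounded down, is the signed version of $f\wedge f'$.

\emph{Suppose the graph is 3-colorable.} Give each gate signal its signed version. Then constraints 1) and 2) hold. Evaluate the circuit at $x$ if $o=0$ and at $\bar x$ if $o=1$. In this evaluation, let $\chi$ be the color of $p$ when $\mu=1$, and let $\chi=b$ when $\mu=0$.

Knowing $o$, one can convert between a wire and its signed version. Hence 3) holds. The sources other than $b$ determine $e$ and $\mu$. Given these, $\chi$ determines $b$, because the ends of an edge have different colors. Hence 4) holds, and the solution is standard.

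\emph{Suppose the team has a solution.} By (S), the form $s_j+o$ takes four values unless $s_j$ and $o$ have the same gap. So after scaling and shifting, the sources range over $\{0,1\}^k$. By Lemma~\ref{lem:gate} and induction, every gate signal equals its signed version up to a constant.

Keep only the configurations in which $o=0$ and the additional inputs are nominal. All pairs $(e,b)$ still occur. In these configurations $\mu=1$ and $b\wedge\neg\mu=0$. So by 3), $\chi$ is a function of the vertex $p(e,b)$ and takes at most three values. By 4), it differs at $p(e,0)$ and $p(e,1)$ for every $e$. It is therefore a proper coloring of the vertices that lie on edges, and the graph is 3-colorable.
\end{pf}

\section{Connections to Gaussian Teams}
\label{sec:gauss}

A \emph{two-stage LQG team} has a standard Gaussian state vector $\xi$. Each first-stage controller $i$ and each second-stage controller $j$ chooses a real number,
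\begin{align*}
u_i&=\gamma_i(H_i\xi+\varepsilon\zeta_i),\\
a_j&=\gamma'_j(H'_j\xi+G_ju+\varepsilon\zeta'_j).
\end{align*}
The \emph{private noises} $\zeta_i,\zeta'_j$ are independent standard Gaussian vectors, and $\varepsilon>0$. The cost is
\begin{equation}
\label{eq:cost}
\E\|A\xi+Bu+Da\|^2+\varepsilon^2\,\E\big(\|u\|^2+\|a\|^2\big).
\end{equation}
Let $J^*$ be its infimum over all Borel policies. The matrices and $\varepsilon$ are rational, and $N$ is the length of their binary description. Witsenhausen's example has this form, with one controller in each stage and $\varepsilon=0$. We take $\varepsilon>0$ so that hardness does not rest on noiseless observations or free actions.

\begin{theorem}
\label{thm:main}
There is a constant $\kappa>0$ such that it is $\NEXP$-hard to distinguish two-stage LQG teams with $J^*\le1$ from those with $J^*\ge2^{N^\kappa}$.
\end{theorem}

We prove this by converting any deterministic team of size $n$ into a Gaussian one. We may increase $n$, so we assume that it exceeds a large absolute constant. All $o(1)$ terms are uniform as $n\to\infty$.

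\subsection{The Gaussian Team}

Set
\begin{gather*}
m=n^2,\qquad L=16m,\qquad \nu=1/m,\\
\sigma=2^{2m},\qquad W=2^{8m},\qquad \varepsilon=2^{-40m}.
\end{gather*}
The Gaussian variables named below are independent, and after scaling they form $\xi$. We list the observations without their private noise. The squares that add up to $\|A\xi+Bu+Da\|^2$ are called \emph{terms}.

\emph{Signals.} Let $X=(X_1,\dots,X_k)$ be standard Gaussian. Make $m$ \emph{copies} of the deterministic team. Each signal of copy $i$ is the action of a first-stage controller, and $s^i$ denotes the vector of these actions. The controller of source $j$ observes $X_j$. The other signal controllers observe $X$.

\emph{Expansions.} For each source $j$ there is a term
\begin{equation}
\label{eq:exp}
2^{2m}(X_j-\hat X_j)^2,\qquad \hat X_j=\sum_{i=1}^m\beta_is^i_j,
\end{equation}
where $\beta_1=-m$ and $\beta_i=m2^{1-i}$ for $i\ge2$.

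\emph{Decoders.} For each copy $i$ and each constraint $(v\mid v_1,\dots,v_r)$, a second-stage controller observes $v_1(s^i),\dots,v_r(s^i)$ in independent $\N(0,\nu^2)$ noise. Its action $a$ enters the term $W^2(a-v(s^i))^2$.

\emph{Ladders.} Each copy $i$ has a separate ladder for each constraint $(v,K)$. Put $\theta=7/(8K)$ and let $r_0\sim\N(0,\nu^2)$. For $t=1,\dots,L$, let $x_t\sim\N(0,\sigma^2)$ and $z_t\sim\N(0,1)$. A first-stage controller observes $(X,x_t)$ and chooses $u_t$. Put $r_t=x_t-u_t$. Two second-stage controllers observe
\[
y_t=u_t+\theta r_{t-1}+\nu z_t
\]
and choose $\hat u_t$ and $\hat v_t$. Rung $t$ contributes the terms
\[
r_t^2,\qquad W^2(\hat u_t-u_t)^2,\qquad W^2(\hat v_t-v(s^i))^2 .
\]

There are $O(n^5)$ controllers, and each coefficient has $O(n^2)$ bits. So the team can be written down in time polynomial in $n$.

\subsection{From a Standard Solution to a Cheap Policy}

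\begin{lemma}
\label{lem:yes}
If the deterministic team has a standard solution, then $J^*\le50n^5$.
\end{lemma}
\begin{pf}
The $2^m$ sums $\sum_i\beta_ib_i$ with $b_i\in\{0,1\}$ form a grid of spacing $m2^{1-m}$ in $[-m,m)$. Each first-stage controller rounds its noisy version of each $X_j$ that it observes to this grid, and reads off the digits $b_i$. In copy $i$ it treats the $i$th digits as the sources of the standard solution.

Each signal controller outputs the value that this solution prescribes. In a ladder, number the values of $v$ by distinct residues modulo $K$. The first-stage controller of rung $t$ computes $v$, and outputs the integer in the corresponding residue class that is nearest to its observation of $x_t$.

Each second-stage controller rounds its observations to integers. A decoder then applies the function given by (D). In a ladder, $\hat u_t$ is the rounded observation, and $\hat v_t$ is the value of $v$ numbered by its residue. The output is $0$ in any undefined case.

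Let $\mathcal B$ be the event that one of the following occurs:
\begin{itemize}
\item some controller rounds some $X_j$ differently than it would without private noise;
\item some $r_0$, some $\nu z_t$, or some coordinate of a decoder noise or private noise, as added to an observation, exceeds $1/100$ in absolute value.
\end{itemize}
Each event of the first kind has probability at most $2^m\varepsilon$, since there are fewer than $2^m$ rounding boundaries. Each event of the second kind has probability at most $2e^{-m^2/20000}$. Hence $\PP(\mathcal B)\le2^{-38m}$.

Outside $\mathcal B$, the signals of each copy form a configuration of the standard solution. Also, each observation of $y_t$ is within $7/16+3/100<1/2$ of the integer $u_t$. So all terms with weight $W^2$ vanish outside $\mathcal B$. The errors in these terms have fourth moments $O(n^4)$. By Cauchy--Schwarz, their total contribution is at most $n^{O(1)}W^22^{-19m}=o(1)$.

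Outside $\mathcal B$ we have $|X_j-\hat X_j|\le m2^{-m}$ whenever $|X_j|\le m-1$. Since $|\hat X_j|\le m$ always, each term \eqref{eq:exp} has mean at most $m^2+o(1)$. There are at most $mnL=16n^5$ terms $r_t^2$, each of mean at most $3$. The second part of \eqref{eq:cost} is $o(1)$. The total is at most $49n^5+o(n)$.
\end{pf}

\subsection{Alphabets Without a Spare Bit}

In this subsection and the next, fix any policy with
\begin{equation}
\label{eq:cheap}
\E\|A\xi+Bu+Da\|^2\le2^n .
\end{equation}
Put $\eta=2^{-5m}$.

\begin{lemma}
\label{lem:ladder}
For each copy $i$ and each constraint $(v,K)$, there are at most $K$ real numbers, called centers, such that $v(s^i)$ is within $\eta$ of a center except with probability at most $4\cdot2^{-2m}$.
\end{lemma}
\begin{pf}
Write $v$ for $v(s^i)$, and let $q=2^{-2m}$. Start with $c_0=-\infty$. As long as $\PP(v>c_{l-1}+\eta)>q$, let $c_l$ be the least number for which $S_l=(c_{l-1}+\eta,c_l]$ satisfies $\PP(v\in S_l)\ge q$.

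Suppose this stops after at most $K$ points. The complement of the intervals $[c_l,c_l+\eta]$ then has at most four pieces, each of probability at most $q$, and we are done. So suppose instead that $S_1,\dots,S_{K+1}$ all exist. We derive a contradiction.

\emph{Change of measure.} Let $\omega$ consist of $X$ and the private noises of the signal controllers. It determines $v$. Draw a label $\Lambda$ uniformly from $\{1,\dots,K+1\}$, and draw $\omega$ conditionally on $v\in S_\Lambda$. Leave all other Gaussian variables unchanged. The new law has density at most $1/q$ with respect to the old one. So every term now has mean at most $2^n/q\le2^{3m}$.

For the rest of the proof we use the new law and natural logarithms. The label $\Lambda$ is a function of $\omega$. Each $x_t$ is still $\N(0,\sigma^2)$ and independent of $\omega$. Given $\omega$, the pairs $(x_t,u_t)$ are independent across $t$.

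Let $z_{L+1}$ be one more independent standard Gaussian. Define
\begin{align*}
w_t&=\theta r_t+\nu z_{t+1},& h_t&=h(w_t\mid\omega),\\
\tilde u_t&=u_t-(\nu/\theta)z_{t+1},& I_t&=I(u_t;\tilde u_t\mid\omega).
\end{align*}
Here $h_t$ is the level of the noise passed to the next rung, and $I_t$ measures the information in $u_t$. Both are finite, because $u_t$ and $r_t$ have finite second moments.

\emph{The residual.} We have $w_t=\theta(x_t-\tilde u_t)$. Given $\omega$, the variables $x_t,u_t,\tilde u_t$ form a Markov chain. Therefore
\begin{align}
h_t&\ge h(w_t\mid\tilde u_t,\omega)\nonumber\\
&=\ln\theta+h(x_t)-I(x_t;\tilde u_t\mid\omega)\nonumber\\
&\ge\ln\theta+h(x_t)-I_t.\label{eq:res}
\end{align}

\emph{The receiver.} We have $y_t=u_t+w_{t-1}$, and the two summands are independent given $\omega$. Hence
\begin{equation}
\label{eq:mac}
h(y_t)-h_{t-1}=I(\omega;y_t)+I(u_t;y_t\mid\omega).
\end{equation}
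We bound three of the quantities in this identity.

First, $y_t-x_t=-r_t+\theta r_{t-1}+\nu z_t$ has root mean square at most $3\cdot2^{3m/2}=o(\sigma)$. The Gaussian bound on entropy gives
\begin{equation}
\label{eq:b1}
h(y_t)\le h(x_t)+o(1).
\end{equation}

Second, $\E(\hat v_t-v)^2\le2^{3m}/W^2=2^{-13m}=o(\eta^2)$. The sets $S_l$ are at distance at least $\eta$ from each other. So $\hat v_t$ determines $\Lambda$ with error probability $o(1)$. Since $\hat v_t$ depends only on $y_t$ and private noise, Fano's inequality gives
\begin{equation}
\label{eq:b2}
I(\omega;y_t)\ge I(\Lambda;y_t)\ge\ln(K+1)-o(1).
\end{equation}

Third, $\E(\hat u_t-u_t)^2\le2^{-13m}$, and $z_{t+1}$ is independent of $(\omega,u_t,y_t,\hat u_t)$. Thus
\begin{align}
I(u_t;y_t\mid\omega)&\ge I(\tilde u_t;y_t\mid\omega)\nonumber\\
&\ge h(\tilde u_t\mid\omega)-h(\tilde u_t-\hat u_t)\nonumber\\
&\ge I_t-\tfrac12\ln\big(1+2^{-13m}\theta^2/\nu^2\big)\nonumber\\
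&=I_t-o(1).\label{eq:b3}
\end{align}

\emph{The ladder.} Equations \eqref{eq:mac}--\eqref{eq:b3} give
\[
I_t\le h(x_t)-h_{t-1}-\ln(K+1)+o(1).
\]
Substituting this in \eqref{eq:res}, we get
\[
h_t\ge h_{t-1}+\ln\big(\theta(K+1)\big)-o(1)\ge h_{t-1}+\tfrac18,
\]
because $\theta(K+1)\ge7/6$. So $h_L-h_0\ge L/8=2m$.

On the other hand, $h_0\ge\frac12\ln(2\pi e\nu^2)$ and $h_L\le\frac12\ln(2\pi e\,2^{3m})$. These give $h_L-h_0\le\frac32m\ln2+\ln m<2m$, a contradiction.
\end{pf}

\subsection{From a Cheap Policy to a Solution}

Call source $j$ \emph{idle} in copy $i$ if, for some real number $c$,
\[
\PP\big(|s^i_j-c|>2^{-2m}\big)\le\frac1{4m}.
\]

\begin{lemma}
\label{lem:idle}
Some copy has no idle source.
\end{lemma}
\begin{pf}
Otherwise some source $j$ is idle in at least $m/k\ge n$ copies. Apply Lemma~\ref{lem:ladder} to this source in the remaining copies, and note that $\sum_i|\beta_i|\le2m$. With probability at least $3/4$, the sum $\hat X_j$ is then within $2m2^{-2m}$ of a fixed set of at most $2^{m-n}$ points.

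Let $d=2^{n-m}/4$. The density of $X_j$ is below $0.4$. So $X_j$ is within $d+2m2^{-2m}$ of that set with probability at most $0.2+o(1)\le1/4$. Hence $|X_j-\hat X_j|>d$ with probability at least $1/2$. The term \eqref{eq:exp} has mean at least $2^{2n}/32$, which contradicts \eqref{eq:cheap}.
\end{pf}

\begin{lemma}
\label{lem:no}
Under \eqref{eq:cheap}, the deterministic team has a solution.
\end{lemma}
\begin{pf}
Work in a copy with no idle source. Let $\mathcal G$ be the event that the form in every alphabet constraint is within $\eta$ of one of its centers. By Lemma~\ref{lem:ladder}, $\PP(\mathcal G^c)\le4n2^{-2m}$.

List the centers of the individual signals in a vector $c$, of dimension at most $3n$. A \emph{pattern} $\pi$ chooses one center for each signal, and $s(\pi,c)$ denotes the resulting configuration. On $\mathcal G$, assign to each signal its first center within distance $\eta$. This splits $\mathcal G$ into at most $3^n$ events $E_\pi$. Call $\pi$ \emph{heavy} if $\PP(E_\pi)\ge2^{-m}$.

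\emph{Making approximate equalities exact.} Put $\tau=2^{-4m}$. Let $\mathcal F$ be the set of integer linear forms $f$ of $\ell_1$ norm at most $2n$ with $|f(c)|\le\tau$. Let $c'$ be the orthogonal projection of $c$ onto their common kernel.

To bound $\|c-c'\|$, let the rows of $F$ be a maximal independent subset of $\mathcal F$. There are at most $3n$ rows. We have $\det(FF^{\mathsf T})\ge1$, and every singular value of $F$ is at most $2n\sqrt{3n}\le n^2$. So the smallest is at least $n^{2-6n}$, and
\begin{equation}
\label{eq:round}
\|c-c'\|\le n^{6n-2}\sqrt{3n}\,\tau\le2^{-3m}.
\end{equation}
For a form $v$ of the team, $v(s(\pi,c))-v(s(\pi',c))$ is an integer form in $c$ of norm at most $2n$. Therefore
\begin{multline}
\label{eq:snap}
|v(s(\pi,c))-v(s(\pi',c))|\le\tau\\
\Longrightarrow\quad v(s(\pi,c'))=v(s(\pi',c')).
\end{multline}
We claim that $\Omega=\{s(\pi,c'):\pi\text{ heavy}\}$ is a solution.

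\emph{Property (S).} Apply the definition of idleness with each center of a source in turn. Since the source is not idle, it has two centers more than $2^{-2m}-\eta$ apart, and it is within $\eta$ of each with probability at least $1/(5m)$. By \eqref{eq:round} these centers remain distinct in $c'$.

The sources are independent, because their controllers have independent observations. So each choice of source centers occurs together with $\mathcal G$ with probability at least $\frac12(5m)^{-n}$. Some pattern extending that choice has probability at least $\frac12(15m)^{-n}\ge2^{-m}$, and is heavy.

\emph{Property (A).} Fix $(v,K)$. On $E_\pi$, the actual value of $v$ is within $n\eta$ of $v(s(\pi,c))$ and within $\eta$ of a center of $v$. So for heavy $\pi$, the number $v(s(\pi,c))$ is within $(n+1)\eta\le\tau/2$ of one of at most $K$ centers. By \eqref{eq:snap}, patterns near the same center give the same value of $v$ on $\Omega$.

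\emph{Property (D).} Fix $(v\mid v_1,\dots,v_r)$. Suppose $\pi,\pi'$ are heavy, and $s(\pi,c')$ and $s(\pi',c')$ agree on $v_1,\dots,v_r$. On both $E_\pi$ and $E_{\pi'}$, the actual vector $(v_1,\dots,v_r)$ is within $n^{3/2}(\eta+2^{-3m})=o(\nu)$ of this common value. The decoder sees it in independent noise of standard deviation at least $\nu$. So the conditional laws of its action given $E_\pi$ and given $E_{\pi'}$ are within $o(1)$ in total variation.

Suppose that $v(s(\pi,c))$ and $v(s(\pi',c))$ differ by more than $\tau$. Then, given one of the two events, the action misses the corresponding value by at least $\tau/2$ with probability at least $1/3$. In that case it misses the actual value of $v$ by at least $\tau/2-n\eta\ge\tau/4$. The decoder's term has mean at least
\[
W^2\,2^{-m}\,\tau^2/48=2^{7m}/48,
\]
contrary to \eqref{eq:cheap}. So the two values differ by at most $\tau$, and \eqref{eq:snap} gives (D).
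\end{pf}

\subsection{Hardness to Within an Exponential Factor}

\noindent\emph{Proof of Theorem~\ref{thm:main}: }
Given a succinct graph, form the deterministic team of Theorem~\ref{thm:det} and then the Gaussian team above. Divide $A$, $B$ and $D$ by $n^3$.

If the graph is 3-colorable, the policy of Lemma~\ref{lem:yes} now costs at most $50/n+o(1)\le1$. If it is not, Lemma~\ref{lem:no} shows that no policy satisfied \eqref{eq:cheap} before the division, so $J^*\ge2^n/n^6$. Since $N$ is polynomial in $n$, this is at least $2^{N^\kappa}$ for a suitable $\kappa>0$.
\hfill$\blacksquare$\medskip

The time hierarchy theorem gives $\mathsf P\ne\NEXP$. Hence no polynomial-time algorithm approximates $J^*$ within a factor smaller than $2^{N^\kappa}$.

The same hardness holds for the infinite-horizon average cost, with a stable time-invariant plant and controllers that have perfect recall. To see this, start an independent round of the two-stage problem at every time step. The state holds the current and previous $\xi$ and the previous $u$, so the state matrix is nilpotent. Everything a controller remembers from earlier rounds is independent of the current round. Conditioning on the earlier rounds leaves a two-stage policy, and so the optimal average cost is $J^*$.

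\subsection{Completeness for Bounded Actuators}

Suppose now that the input also contains a number $U$, and that all actions must lie in $[-U,U]$. In this case the lower bound is tight.

\begin{theorem}
For two-stage LQG teams with bounded actions, distinguishing $J^*\le1$ from $J^*\ge2$ is $\NEXP$-complete. It remains so with $2^{N^\kappa}$ in place of $2$.
\end{theorem}
\begin{pf}
For hardness take $U=2^{3m}$. Restricting the actions cannot lower $J^*$. Clipping changes the policy of Lemma~\ref{lem:yes} only with probability $\exp(-2^{\Omega(m)})$. All realized costs have second moments $2^{O(m)}$, so the expected cost changes by $o(1)$.

For membership, write $Q$ for any quantity at most $2^{N^{O(1)}}$ that does not depend on the parameter $\delta$ below. The realized cost is at most $Q(1+\|\xi\|^2)$. So changing the actions on an event of probability $\rho$ changes the expected cost by at most $Q\sqrt\rho$.

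Take a policy of cost at most $1.1$. Modify each controller so that it
\begin{enumerate}
\item rounds its observation to a grid of spacing $\delta^2$;
\item adds fresh $\N(0,\delta^2I)$ noise and applies its original rule;
\item rounds the result toward zero to a multiple of $\delta$;
\item outputs $0$ instead if the rounded observation has a coordinate exceeding $1/\delta$ in absolute value.
\end{enumerate}
Step 4 applies with probability at most $Q\delta$, so we may ignore it. Condition on $\xi$ and the unrounded outputs of the earlier stage. The input to the original rule used to have a law $\N(\bar y,\varepsilon^2I)$. Step 3 moves its mean by at most $Q\delta$. Step 1 moves the input by at most $Q\delta^2$, which the added noise hides up to total variation $Q\delta$. The added noise raises the variance by $\delta^2$. So the law of the input changes by at most $Q\delta$ in total variation.

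Altogether the cost rises by at most $Q\sqrt\delta$. This is at most $0.1$ if $\delta=2^{-N^C}$ for a large constant $C$. Fix the added noises at values that do not increase the cost. The policy is now a set of tables of exponential size, with cost at most $1.2$.

A nondeterministic machine guesses such tables. It estimates their cost by rounding all Gaussian variables to a grid of spacing $\delta^4$ in a cube of side $1/\delta$, and summing over the cells. This rounding changes an action only if some observation is within $Q\delta^4$ of a cell boundary of its table. Because of the private noise, that has probability at most $Q\delta^2$. The Gaussian mass outside the cube is negligible. So the estimate is accurate to $0.1$ and takes exponential time. The machine accepts if the estimate is at most $1.5$.
\end{pf}

Our reduction uses polynomially many controllers and coefficients of exponential size. We have not determined the complexity for a fixed number of controllers with perfect recall, or for coefficients of polynomial size. We have proved membership in $\NEXP$ only for bounded actions.

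\end{document}
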